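# Exponentially accurate information storage and transfer in a periodic chain of nanomagnets

Claude

*Autonomous unpublished manuscript*

## Abstract

A closed quantum system can hold and move classical information without dissipation, but nothing then removes the errors caused by its own interactions. For a chain of spin-3/2 magnets with exchange $J$ and zero-field splitting $D$, Jia *et al.* found a memory time of order $D^2/J^3$ and a transfer fidelity of about 0.75 over ten sites. We show that the errors of both storage and transfer can be made smaller than any power of $J/|D|$. We store bits in magnetic domains and use global pulses to move all domain walls at once through the high-energy levels. For $N$ magnets operated for a time $t$, we prove that the state deviates from its target by at most $N(1+Jt)e^{-n}$, where $n$ can be of order $(|D|/J)^{1/4}$. The cost is $O(n)$ magnets per bit and a clock period $O(n^3/J)$. The bound holds for the full Hamiltonian, with in-plane anisotropy and unknown weak short-range perturbations. It needs no field gradient, local control or error correction.

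## Introduction

Unitary dynamics produces no heat, which makes small quantum systems attractive even for classical information processing. The price is that no friction restores a bit once it has been disturbed. The interactions that move information keep acting while it should rest, and their effects accumulate.

Jia *et al.* [1] proposed to house a memory and a data-bus in one chain of large-spin magnets. Bits rest in the levels $m=\pm3/2$, and they move after a global pulse has lifted the chain to $m=\pm1/2$. This device has two limits. Neighbouring bits swap at a rate of order $J^3/D^2$. The bus carries one bit as a dispersing wave packet, and increasing $|D|$ does not reduce the dispersion.

Several lines of work bear on these limits. Engineered couplings remove dispersion [2], also for domain walls [3], up to corrections to the effective model. Lloyd's periodic polymer [4] and its successors [5–8] shift data with global pulses, and are exact for ideal Ising, blockade or switchable couplings. Always-on Heisenberg exchange has been treated at leading order in a large detuning [9], and disorder with numerically optimized pulses [10]. Errors smaller than every power are known from prethermalization [11–15], which shows that certain charges or states survive for long times but does not supply a data-bus. Many-body adiabatic theorems [16,17] follow a gapped ground state or a perturbation of one, whereas a chain filled with data is highly excited.

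In this work we bring transport to the accuracy of prethermal storage. The obstacle is periodicity: magnets of the same species are resonant with each other, so detuning neighbours only postpones the unwanted exchange to a higher order. We therefore store bits in domains and drive only the walls. We show that the intended transition is then the only local resonance, and we turn this fact into an error bound for the whole driven chain.

Conditional pulses and loading through an end unit are due to Lloyd [4]. Resonant wall motion appears in Ref. [18], adiabatic passage along a chain in Ref. [19], and freezing by conserved wall number and magnetization in Ref. [20]. Our storage bound, taken alone, is in the spirit of Refs. [12–15]. The proof combines the exponential ansatz of Kirkwood and Thomas [21] with an adiabatic expansion of Nenciu's type [22]. To our knowledge, the resulting bound is the first that suppresses transport errors beyond all orders in a periodic, globally driven chain with always-on exchange and unknown perturbations.

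## The model

We consider spin-3/2 magnets $j=0,\dots,N-1$ with

$$H=\sum_j\Big\{h_jS^z_j+D(S^z_j)^2+E\big[(S^x_j)^2-(S^y_j)^2\big]\Big\}+J\sum_j\vec S_j\cdot\vec S_{j+1}+\sum_jW_j. \tag{1}$$

Without the last term, this is the Hamiltonian of Ref. [1] in a uniform static field along $z$, with $h_j=\mu_Bg_jB$. We take $D<0$, $J>0$ and $|E|\le J$. The sign of $J$ plays no role. Each $W_j$ is an unknown static Hermitian operator on sites $j,j+1,j+2$.

There are three species of magnets. Magnet 0 is the *port* $P$. The others form the *tape*, in which species $A$ and $B$ alternate. The Zeeman energies $h_P,h_A,h_B$ are positive and within a factor of two of each other.

The only control is a uniform transverse field. A pulse $(s,u,a)$ is a chirped hyperbolic secant [23], applied for $|t|\le t_0$:

$$\mu_Bg_sB_x(t)\,\langle a|S^x|a-1\rangle=\Omega\,\mathrm{sech}(t/\tau)\cos\varphi(t),\qquad \dot\varphi=h_s+(2a-1)D+Ju+\Omega\tanh(t/\tau). \tag{2}$$

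The field acts on every magnet, and we make no rotating-wave approximation. We call a magnet *active* if it has species $s$, is in level $a$ or $a-1$, and the values $m$ of its neighbours sum to $u$. Ideally, the pulse moves each active magnet to the other of these two levels and does nothing else.

All parameters are set by an integer $n\ge1$ and a small absolute constant $\eta$:

$$\ell=20n,\qquad \Omega=\frac{\eta^2J}{n},\qquad \tau=\frac{n}{\eta\Omega},\qquad t_0=n\tau\ln\frac1\eta,\qquad \Lambda=\frac{n^2J}{\eta^4}. \tag{3}$$

With $f=(D,h_P,h_A,h_B)$ and $|\nu|=\max_i|\nu_i|$, we assume

$$\|W_j\|\le\frac{\eta^3J}{n^2},\qquad\quad |\nu\cdot f|\ge\frac{\Lambda}{|\nu|}\quad\text{for all }\nu\in\mathbb Z^4,\ 0<|\nu|\le40n. \tag{4}$$

Throughout, $C$ denotes constants independent of $n$, $N$, $\eta$ and the model parameters.

The second condition needs no fine tuning. Let $\Lambda\le|D|$, and draw the Zeeman energies uniformly from $[|D|,2|D|]^3$. Vectors $\nu$ whose last three entries vanish satisfy the condition. Otherwise fix these entries, with largest modulus $r$. Only $O(r)$ values of the first entry can violate the condition, each with probability at most $2\Lambda/(r^2|D|)$. There are $O(r^2)$ triples for each $r\le40n$, so the total probability of failure is at most $Cn^4J/(\eta^4|D|)$. For a suitable constant $c_0>0$, we may therefore take

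$$n=\big\lfloor c_0\,(|D|/J)^{1/4}\big\rfloor \tag{5}$$

for 99% of the field values.

## Dynamics of the memory and the data-bus

### Storage in the low-energy levels

A *wall* is a bond between opposite spins. A *register* is a configuration with three properties:

- All spins are $\pm3/2$.
- Walls occur only on bonds $(j,j+1)$ with $j\equiv r \pmod \ell$, for a common offset $r$.
- No wall lies within $\ell$ sites of the right end.

Each cell of $\ell$ magnets between allowed wall positions stores one bit. In memory mode we simply wait, with no pulse applied.

### Transfer through the high-energy levels

Let $F(s,u)$ be the sequence of five pulses $(s,u,a)$ with

$$a=\tfrac32,\ -\tfrac12,\ \tfrac12,\ -\tfrac12,\ \tfrac32. \tag{6}$$

The first two lift $\pm3/2$ to $\pm1/2$, the third exchanges $\pm1/2$, and the last two return to the memory levels. Ideally, $F(s,u)$ thus inverts every magnet of species $s$ whose neighbours sum to $u$.

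On the tape of a register, only the magnets next to a wall have neighbour sum zero. Since $\ell$ is even, the magnets just to the right of the walls all have the same species $s$. Hence $F(s,0)$ *shifts* the whole register to the right by one site, whatever its content. The same sequence undoes the shift.

At offset zero, $F(P,\frac32)F(P,-\frac32)$ inverts the port. Setting the port and shifting $\ell$ times *writes* a new bit. A *program* is any sequence of waits, shifts and port inversions that leads from register to register, starting from the blank one, $m_j=-3/2$.

### Accuracy of the device

**Theorem.** *There is an absolute constant $\eta>0$ such that the following holds for all $n$ and $N$ under conditions (4). Start in the ground state of $H$ and run any program of total duration $t$. Up to a phase, the final state is within*

$$\delta=N(1+Jt)\,e^{-n} \tag{7}$$

*in norm of a dressed version of the ideal register, defined in the Supplementary Material. Measuring $S^z$ and taking the majority sign in each cell returns all bits correctly with probability at least $1-4\delta^2$.*

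One shift lasts $10t_0=O(n^3/J)$. To fill the chain and carry data across it with failure probability $p$, it suffices to take $n=O(\ln(N/p))$, and hence $|D|/J=O(\ln^4(N/p))$. The table compares the two devices, with $n$ given by Eq. (5).

| | Ref. [1] | This work |
|---|---|---|
| Storage time | $\sim D^2/J^3$ | $\gtrsim e^{c_0(\lvert D\rvert/J)^{1/4}}/(NJ)$ |
| Transfer error | $\approx0.25$ at $N=10$ | $\le4N^2(1+Jt)^2e^{-2n}$ |
| Bits moved at once | one | all |
| Magnets per stored bit | 1 | $20n$ |
| Transfer time per site | $\sim1/J$ | $O(n^3/J)$ |

### Absence of local resonances

The protection rests on a classical fact. For a configuration $(m_j)$, let $Q=\sum_jm_j^2$ and $I=\sum_jm_jm_{j+1}$, and let $M_P,M_A,M_B$ be the magnetizations of the three species.

Let $c$ be the ideal configuration just before a pulse $(s,u,a)$ of a program. Let $b$ differ from $c$ only inside a *window* of at most $10n$ consecutive sites. If $c$ turns into $b$ by absorbing $k$ photons at the central frequency, the energy mismatch is $\nu\cdot f+J\iota$, where

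$$\nu=\big(\Delta Q-k(2a-1),\ \Delta M_P-k\delta_{sP},\ \Delta M_A-k\delta_{sA},\ \Delta M_B-k\delta_{sB}\big),\qquad \iota=\Delta I-ku. \tag{8}$$

The vector $\nu$ has integer entries, and $\iota$ is a multiple of $1/2$. During a wait we set $k=0$.

**Lemma.** *If $\nu=0$ and $\iota=0$, then either $b=c$ and $k=0$, or $b$ arises from $c$ by the ideal transition of one active magnet and $k=\pm1$.*

*Proof.* We first find the configurations that maximize $I$ on a segment whose end spins are fixed at $\pm3/2$. Write each $m_j$ as the mean of an independent random variable with values $\pm3/2$. Then $I$ equals a constant minus $9/2$ times the expected number of walls.

If the ends are equal, or if one end is free, only the uniform configuration is a maximizer. If the ends are opposite, every realization must have exactly one wall. The maximizers are then the *kinks* $(\pm\frac32,\dots,\pm\frac32,m,\mp\frac32,\dots,\mp\frac32)$. Two kinks differ on consecutive sites, all of which change in the same direction.

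Consider a tape pulse or a wait. Then $\nu=0$ leaves the port unchanged, and $\iota=0$ gives $\Delta I=0$. Enlarge the window by at most two sites on each side, so that it ends on unchanged spins $\pm3/2$ or at the free right end. It contains at most one wall, so $c$ maximizes $I$ there, and therefore so does $b$. If there is no wall, $b=c$. Otherwise both are kinks. The magnetization of an undriven species is unchanged, so at most one magnet changes. That magnet has species $s$ and neighbour sum zero.

Consider next a port pulse, for which $\Delta M_A=\Delta M_B=0$. If the tape is uniform inside the window, it cannot change. Then only the port changes, by $k$, and $\iota=k(m_1-u)=0$ forces $k=0$ or $m_1=u$. If the tape is not uniform there, the window is far from the port. Then $k=\Delta M_P=0$, and the kink argument gives $b=c$.

In every case with $b\ne c$, a single magnet of species $s$ and neighbour sum $u$ goes from $m$ to $m'=m+k$. The first entry of $\nu$ gives $m+m'=2a-1$. Apart from $\{m,m'\}=\{a-1,a\}$, the only solution is $a=1/2$ with $\{m,m'\}=\{\pm3/2\}$. This is excluded by the order (6), which places all such magnets at $\pm1/2$ before the middle pulse. ∎

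The Supplementary Material derives the theorem from this lemma. The argument also applies to spin-1/2 chains, with $D$, $E$ and $Q$ omitted and a single pulse in place of (6). For spins above 3/2, the equation $m+m'=2a-1$ has further solutions, and we do not treat that case.

### Logic gates

The same accuracy extends to gates, which Ref. [1] left open. Join two tapes by three magnets $P_1,P_2,P_3$, with $P_1$ and $P_3$ as ports. Give each tape its own two species and each $P_i$ its own species, and impose (4) on the resulting eight-component vector $f$. The estimate leading to Eq. (5) now gives the exponent $1/8$.

The lemma remains true. During a tape pulse, $\nu=0$ fixes all the $P_i$. The two tapes each maximize their own part of $I$, so the kink argument applies to each. The $P_i$ are pulsed only when both offsets are zero, and then the argument for the port applies. The rest of the proof is unchanged.

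Read $+3/2$ as 1, and let a magnet $P_i$ hold the bit $x$ between neighbours $L$ and $R$. Then $F(P_i,3)$ adds $LR$ to $x$ modulo 2, and $F(P_i,0)$ adds $L+R$. Applying $u=3,0,-3$ in turn gives NOT. Applying $F(P_i,3)$ before and after a NOT on $R$, and then restoring $R$, adds $L$ alone.

We thus have NOT, CNOT, SWAP and Toffoli gates on the three central bits, and a CNOT from each tape onto its port. Shifting a tape outward by $\ell$ sites and applying this CNOT pushes the port's bit onto the tape and clears the port. The inverse sequence retrieves the bit. The tapes are therefore two stacks, and a reversible circuit of $G$ gates on $K$ bits takes $O(GK)$ pushes and retrievals, with the bound (7).

## Imperfections

### Static errors

The terms $W_j$ cover disorder in $J$, $D$ and the $g$-factors, as well as anisotropic and second-neighbour exchange, up to the size in (4). The pulses require no knowledge of $W_j$ or $E$. The proof also allows a site-dependent relative error of up to $\eta$ in the pulse amplitude.

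### Decoherence and long-range interactions

The theorem concerns coherent errors. For dephasing with Lindblad operators $S^z_j$ and rate $\gamma$, the dissipator has trace norm at most $9\gamma/2$ per magnet. It adds at most $9\gamma Nt/4$ to the failure probability, and we claim no suppression of this term. Dipolar tails beyond second neighbours are also outside the theorem.

## Implementation

Beyond the setup of Ref. [1], which already uses site-dependent $g$-factors, the device needs a bias field that stays on and chirped pulses. The tape has period two. The Zeeman energies are of order $|D|$ for every length, and the number of carrier frequencies is fixed. Readout only has to resolve whole cells.

The result is asymptotic. We have not evaluated $\eta$ or $c_0$, and we claim no useful bound at the ratios $|D|/J\approx20$–$90$ quoted in Ref. [1]. At the dephasing rate $\gamma\approx10^{-3}J$ quoted there, the slower clock would be a real disadvantage.

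## Conclusions

A periodic chain of nanomagnets can write, store and shift classical bits, and compute with them, with coherent errors that decrease exponentially with the cell length. The accessible times and distances grow as a stretched exponential of $|D|/J$, at a polylogarithmic cost in space and speed. Whether the exponent $1/4$ can be raised, and whether the clock period can be kept of order $1/J$, remain open.

## Supplementary Material: proof of the theorem

We construct an approximate solution for one pulse, first on windows and then on the whole chain. We then join the pulses and treat initialization and readout. The constant $\eta$ is taken small compared with the inverse of each constant $C$.

### Moving frame

Fix a pulse, with ideal input $c$ and output $c'$. Treat $\varphi$ as an independent angle and use the basis $|b,k\rangle=e^{-ik\varphi}|b\rangle$. We write $\|\cdot\|_1$ for the sum of the moduli of the coefficients in this basis. The time derivative becomes $\partial_t+\dot\varphi\,\partial_\varphi$.

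Let $H_{\rm cl}$ consist of the terms $h_jS_j^z$, $D(S_j^z)^2$ and $JS^z_jS^z_{j+1}$. With $L_j=e^{-i\varphi}|a\rangle\langle a-1|_j$, define

$$K_0=H_{\rm cl}-i\dot\varphi\,\partial_\varphi+\frac\Omega2\,\mathrm{sech}(t/\tau)\sum_{j\ \rm active}(L_j+L_j^\dagger),\qquad U=\prod_{j\ \rm active}e^{\theta(L_j^\dagger-L_j)/2},$$

where $\theta=2\arctan e^{t/\tau}$.

When its neighbours sum to $u$, an active magnet sees a $2\times2$ block of $K_0$ equal to a scalar plus $\frac\Omega2(\sigma^z\cos\theta+\sigma^x\sin\theta)$. The rotation $U$ diagonalizes this block, whose splitting is $\Omega$ at all times. Moreover, $U$ preserves $\nu$, it equals 1 at $t=-\infty$, and it takes $c$ to $c'$ up to a phase at $t=+\infty$.

We conjugate by $U$ and keep the same symbols. The Schrödinger equation becomes

$$\Big(K_0+\sum_jV_j-i\partial_t\Big)\psi=0.$$

Here $V_j$ acts on sites $j,j+1,j+2$. It collects the transverse exchange, the $E$ term, the remaining drive, $W_j$, and the local part of $-iU^{-1}\partial_tU$.

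In this frame $K_0$ does not connect $c$ to other configurations, and $K_0|c,0\rangle=E_c(t)|c,0\rangle$. Apart from $-i\dot\varphi\,\partial_\varphi$, it is a sum of diagonal one-site terms and of two-site terms of norm at most $CJ$.

The functions $\theta$, $\mathrm{sech}(t/\tau)$ and $\tanh(t/\tau)$ are analytic and bounded on

$$\mathcal D_0=\{|\mathrm{Im}\,t|<\tau\}\cup\{|\mathrm{Re}\,t|>\tau\}.$$

Let $\mathcal D_p$ consist of the points at distance more than $p\tau/2n$ from the complement of $\mathcal D_0$.

### Solution on a window

Introduce formal variables through

$$K(z)=K_0+\sum_jz_jV_j-iz_*\partial_t.$$

For a set $\mathcal J$ of indices, let $X(\mathcal J)$ consist of the supports of the $V_j$ with $j\in\mathcal J$, together with any active magnet adjacent to them. Set the other $z_j$ to zero. The configurations that agree with $c$ outside $X(\mathcal J)$ then span an invariant space. We call $\mathcal J$ *short* if $X(\mathcal J)$ lies in a window. A window contains at most one active magnet.

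For short $\mathcal J$, we solve $K(z)\psi=\varepsilon\psi$ through total degree $n$, where $\varepsilon$ is a scalar function of $t$ and $\varphi$. We require $\psi_0=|c,0\rangle$, and that the parts $\psi_p$ of degree $p\ge1$ have no component on $c$.

Let $V=\sum_{j\in\mathcal J}V_j$ and $\lambda(\psi)=\langle c|V|\psi\rangle$, a function of $t$ and $\varphi$. Let $\mathcal G$ invert $K_0-E_c$ on the configurations other than $c$, and vanish on $c$. Suppressing the variables $z$, the unique solution is

$$\psi_p=\mathcal G\Big[-V\psi_{p-1}+i\partial_t\psi_{p-1}+\sum_{q=0}^{p-2}\lambda(\psi_q)\,\psi_{p-1-q}\Big]. \tag{9}$$

Each order changes $k$ by at most 4. Hence only $|k|\le5n$, $|\nu|\le40n$ and $|\iota|\le Cn$ occur.

Before the rotation $U$, the diagonal entries of $K_0-E_c$ are $\nu\cdot f+J\iota+O(n\Omega)$, and its off-diagonal entries are $O(\Omega)$. We divide the basis into three classes.

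| Class | Definition | Bound on $\mathcal G$ in $\Vert\cdot\Vert_1$ | Weight |
|---|---|---|---|
| 1 | $\nu\ne0$ | $C\lvert\nu\rvert/\Lambda$ | $n/\eta^3$ |
| 2 | $\nu=0,\ \iota\ne0$ | $C/J$ | $1/\eta$ |
| 3 | $\nu=0,\ \iota=0$ | $1/\Omega$ | $1$ |

The first bound follows from (4), and the second from $|\iota|\ge1/2$ and $n\Omega=\eta^2J$. By the lemma, class 3 consists of $|c,0\rangle$ and at most one partner in the same block. This gives the third bound, and shows that $\mathcal G$ preserves the classes.

Let $\|\cdot\|_*$ be the norm $\|\cdot\|_1$ with the listed weights. Then

$$\|\psi\|_1\le\|\psi\|_*,\qquad \|\mathcal G\psi\|_*\le\frac{C}{\Omega}\|\psi\|_1. \tag{10}$$

The operator $V$ is a sum of three kinds of terms.

1. The transverse exchange and the $E$ term change $\nu$ by a bounded nonzero vector. Their entries are at most $CJ$, and their column sums at most $CnJ$.
2. The remaining drive changes $\nu$ by a bounded vector. Its entries are at most $C\Omega$, and its column sums at most $Cn\Omega$. It has no entry within class 3, since it either changes a non-active magnet, leaves the two active levels, or is counter-rotating.
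3. The $W_j$, the term $U^{-1}\partial_tU$ and any amplitude error of the resonant drive have column sums at most $C\eta\Omega$.

The bounds on entries hold because only a bounded number of the $V_j$ can connect two given distinct configurations. Transverse terms can leave a configuration unchanged only by acting on the active magnet.

By (10), the third kind contributes at most $C\eta$ to the norm of $\mathcal GV$ in $\|\cdot\|_*$. For the first two kinds, the contributions are as follows, up to constants.

| | From class 1 | From class 2 or 3 |
|---|---|---|
| Into class 1 | $nJ\cdot n/\Lambda=\eta^4$ | $(n/\eta^3)\,nJ/\Lambda=\eta$ |
| Into class 2 | $\eta^{-1}\,n\,(\eta^3/n)=\eta^2$ | $\eta^{-1}\,n\Omega/J=\eta$ |
| Into class 3 | $(J/\Omega)(\eta^3/n)=\eta$ | $\eta$ from class 2, and 0 from class 3 |

In the right column the initial $\nu$ is zero. The final $|\nu|$ is therefore bounded, and the first kind cannot reach classes 2 or 3. The last row uses entries rather than column sums, because its target is a single vector. Altogether,

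$$\|\mathcal GV\psi\|_*\le C\eta\|\psi\|_*.$$

The same entry bounds control $\lambda(\psi)$. The class-1 part of $\psi$ contributes at most $CJ(\eta^3/n)\|\psi\|_*=C\eta\Omega\|\psi\|_*$. Classes 2 and 3 contribute at most $C\eta\Omega\|\psi\|_*$ to the constant harmonic. Multiplication by these contributions is an operator of the third kind, times $\|\psi\|_*$.

What remains of $\lambda(\psi)$ has bounded nonzero harmonics and norm at most $CJ\|\psi\|_*$. Multiplication by it is of the first kind, times $\|\psi\|_*$. Hence

$$\|\mathcal G\lambda(\psi)\chi\|_*\le C\eta\|\psi\|_*\|\chi\|_*.$$

Finally, by Cauchy's estimate, a time derivative costs a factor $2n/\tau=2\eta\Omega$ in passing from $\mathcal D_{p-1}$ to $\mathcal D_p$. For $x_p=\sup_{\mathcal D_p}\|\psi_p\|_*$, Eqs. (9) and (10) now give

$$x_p\le C\eta\sum_{q=0}^{p-1}x_qx_{p-1-q},\qquad x_0=1.$$

This is the Catalan recursion, so $x_p\le(4C\eta)^p$ for $p\le n$.

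### Solution on the whole chain

The operators $|m\rangle\langle c_j|_j$ with $m\ne c_j$, together with functions of $\varphi$, generate a commutative algebra. Every vector equals $A|c\rangle$ for a unique $A$ in this algebra. The norm $\|A\|_1=\|A|c\rangle\|_1$ is submultiplicative and bounds the operator norm.

Write each window solution as $e^T|c\rangle$. Expanding the logarithm shows that the part of $T$ of degree $p$ satisfies $\|T_p\|_1\le(C\eta)^p$.

The coefficient in $T$ of a monomial in the $z$'s is the same for every short set containing its indices. Suppose these indices split into two groups at distance at least 6. The two sets $X$ are then disjoint and non-adjacent, so the product of the two separate solutions solves the joint problem. By uniqueness the logarithms add, and the coefficient vanishes.

Call the remaining monomials *linked*. A linked monomial of degree $p$ acts within $5p$ consecutive sites. For the whole chain, define $T$ as the sum of all linked monomials of degree at most $n$, with their window coefficients. The terms acting on a given site all belong to one short set. Hence, at $z=1$,

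$$\big\|\text{terms of }T_p\text{ acting on site }j\big\|_1\le(C\eta)^p\qquad\text{for every }j. \tag{11}$$

Define a scalar $\varepsilon$ and an element $R$ of the algebra, with no scalar part, by

$$e^{-T}K(z)\,e^T|c\rangle=(\varepsilon+R)|c\rangle.$$

Then $R$ has no terms of degree at most $n$. For a linked monomial, its coefficient is that of a window problem, where it vanishes. For an unlinked monomial, set all other variables to zero. Each term of $K(z)$ then commutes with the part of $T$ belonging to one of the two groups, so no mixed monomial arises.

It remains to bound the higher degrees. The derivatives and the diagonal one-site terms contribute linearly in $T$. Among them only $-iz_*\partial_tT_n$ exceeds degree $n$. For real $t$, its norm is at most $CN(C\eta)^n/\tau$.

Every other term $h$ of $K(z)$ acts on at most three sites and has norm at most $CJ$. It satisfies $e^{-T}he^T=e^{-T_h}he^{T_h}$, where $T_h$ contains the terms of $T$ that meet those sites. Set all variables equal to one complex number $z$. On the circle $|z|=1/(2C\eta)$, with $C$ as in (11), we have $\|T_h\|_1\le3$. Cauchy's estimate then bounds the part of degree above $n$, for $0\le z\le1$, by $CJ(C\eta)^n$. Summing over $h$ gives

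$$\|R\|_1\le\rho:=CNJ(C\eta)^n. \tag{12}$$

Now set $z=1$ and $\varphi=\varphi(t)$. Since $R$ commutes with $e^T$, the vector $e^{-i\int\varepsilon\,dt}\,Ue^T|c\rangle$ solves the Schrödinger equation with the Hamiltonian changed by $-URU^{-1}$. After normalization, it solves the true equation with a residual of norm at most $2\rho$. By Duhamel's formula, the exact evolution departs from it at a rate of at most $2\rho$.

### Joining the pulses

Without a pulse, the same construction has $k=0$ and $U=1$, and gives a time-independent operator $T_c$. The *dressed state* of $c$ is $e^{T_c}|c\rangle$, normalized. By (12), a wait of length $t$ changes it by at most $2\rho t$, up to a phase.

During a pulse, the coefficients of $T$ are bounded and $2\pi i\tau$-periodic on each half-plane $\pm\mathrm{Re}\,t>3\tau/2$. They are therefore bounded analytic functions of $e^{\mp t/\tau}$ near zero. By the Schwarz lemma and (11),

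$$\|T(\pm t_0)-T(\pm\infty)\|_1\le CNe^{-t_0/\tau}=CN\eta^n.$$

The same bound holds for $U$ in operator norm.

At $t=\pm\infty$, the drive and all time derivatives vanish. At $-\infty$, Eq. (9) is the static recursion, so $T=T_c$. At $+\infty$, $U$ is a product of one-site unitaries taking $c$ to $c'$ up to a phase. Applying $U^{-1}$ and this phase to a static window solution for $c'$ gives a solution of our window problem. Uniqueness yields $UTU^{-1}=T_{c'}$.

For two elements of the algebra, $e^T=e^{T-T'}e^{T'}$. The corresponding normalized states therefore differ by at most $C\|T-T'\|_1$. A pulse thus maps the dressed state of $c$ to that of $c'$, up to a phase, with error at most $4\rho t_0+CN\eta^n$. These errors add, because the exact evolution is unitary. As $Jt_0\ge1$, a program of duration $t$ accumulates at most $CNJt(C\eta)^n$.

### Initialization

We use the following result of Yarotsky [24, Theorem 1]. Suppose that one-site Hamiltonians have non-degenerate ground states with gap at least $\Lambda$. Suppose also that the terms of a finite-range perturbation have norm at most $\kappa\Lambda$, where $\kappa>0$ depends only on the range. Then every finite chain has a non-degenerate ground state with gap at least $\Lambda/2$.

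Here the one-site ground state is $m=-3/2$, and its gap is at least $h_j\ge\Lambda$ by (4). The result therefore applies to $H(z)=H_{\rm cl}+z(H-H_{\rm cl})$ for all $0\le z\le1$.

By (12), the dressed blank state is an approximate eigenvector of $H(z)$ with residual at most $\rho$. Its approximate eigenvalue $\varepsilon(z)$ is continuous, lies within $\rho$ of the spectrum, and equals the ground energy at $z=0$. If $\rho\le\Lambda/8$, it stays within $\rho$ of the ground energy. The dressed blank state is then within $C\rho/\Lambda$ of the ground state, up to a phase. If $\rho>\Lambda/8$, this bound is trivial.

The total error is thus at most $CN(1+Jt)(C\eta)^n$. For a sufficiently small absolute constant $\eta$, this is at most $\delta$ for every $n\ge1$.

### Readout

Let $c$ be a register, and let $\mathcal N$ count the magnets in one cell that differ from $c$. Then

$$2^{\mathcal N}e^{T_c}|c\rangle=e^{T'-T_c}e^{T_c}|c\rangle,\qquad T'=2^{\mathcal N}T_c\,2^{-\mathcal N}.$$

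A term of degree $p$ acts on at most $5p$ sites, so (11) gives

$$\|T'-T_c\|_1\le\ell\sum_{p\ge1}(32C\eta)^p\le\ell/10.$$

Hence $\langle4^{\mathcal N}\rangle\le e^{\ell/5}$ in the dressed state. By Markov's inequality, $\mathcal N\ge\ell/2$ has probability at most $2^{-\ell}e^{\ell/5}\le e^{-9n}$.

There are fewer than $N$ cells. In the true state, the amplitude for any wrong majority is therefore at most $\delta+\sqrt N\,e^{-4n}\le2\delta$. This completes the proof. ∎
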